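\documentclass{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}[section]
\newtheorem{case}{Case}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}

\begin{document}

\title{Ramsey numbers of trees and stars versus arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For graphs $F$ and $H$, the Ramsey number $R(F,H)$ is the least $N$ such that every graph on $N$ vertices contains $F$ or has $H$ in its complement. Let $T_n$ be any tree on $n$ vertices and let $S_n$ be the star. Work on trees versus fans has been guided by the belief that $R(T_n,H)\le R(S_n,H)$ for every graph $H$. This can fail when $|H|>n$. We prove it for every $d$-degenerate graph $H$ and all $n\ge C^d|H|$, where $C$ depends only on the chromatic number of $H$. For fixed $d$, this threshold has the best possible order. We also prove that $R(T_n,H)\le(1+o(1))R(S_n,H)$ whenever $R(S_n,H)/|H|\to\infty$, with no assumption on the density or chromatic number of $H$ and none on the degrees of $T_n$. Both proofs use concentrators to change the degrees of a graph without creating a copy of $H$ in its complement.
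\end{abstract}

\maketitle

\section{Introduction}

For two graphs $F$ and $H$, the Ramsey number $R(F,H)$ is the least $N$ such that every graph $G$ on $N$ vertices contains $F$ or has a copy of $H$ in its complement $\overline G$. Throughout, $T_n$ is an arbitrary tree on $n\ge2$ vertices, $S_n$ is the star on $n$ vertices and $|H|$ is the number of vertices of $H$. The study of $R(T_n,H)$ goes back to Chv\'atal \cite{Ch}, who showed that $R(T_n,K_m)=(n-1)(m-1)+1$ whatever the shape of the tree.

Exact results that cover all trees have mostly been obtained for one family of graphs $H$ at a time. Burr, Erd\H os, Faudree, Rousseau and Schelp treated odd cycles \cite{BEFRS82}, a case that was recently completed \cite{LY,Odd}. The same authors expressed $R(T_n,C_4)$ in terms of the Ramsey number of a star \cite{BEFRS89}. Li \cite{Li} bounded the Ramsey number of a large tree versus a fixed complete multipartite graph in terms of the bipartite case, answering a question of Erd\H os, Faudree, Rousseau and Schelp.

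The benchmark for such results is a lower bound of Burr. Here $s(H)$ is the smallest size of a color class in a proper coloring of $H$ with $\chi(H)$ colors.

\begin{theorem}[Burr \cite{Bu}]
If $n\ge s(H)$, then $R(T_n,H)\ge(n-1)(\chi(H)-1)+s(H)$.
\end{theorem}

A tree that attains this bound is called $H$-good. Burr and Faudree \cite{BF} studied the fixed graphs $H$ for which all large trees are good. Montgomery, Pavez-Sign\'e and Yan \cite{MPY}, improving on Balla, Pokrovskiy and Sudakov \cite{BPS}, proved that a tree of maximum degree $\Delta$ is $H$-good once $n\ge C_{\Delta,\chi(H)}|H|$. Trees of large degree need not be good, and even $R(S_n,C_4)$ is not known for all $n$. For a fixed graph $H$, however, the leading term is the same for all trees.

\begin{theorem}[Erd\H os, Faudree, Rousseau, Schelp \cite{EFRS}]
If $H$ is a fixed graph without isolated vertices, then $R(T_n,H)=(\chi(H)-1+o(1))n$ as $n\to\infty$.
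\end{theorem}

Much more is known for the fan $F_m$, which consists of $m$ triangles with one vertex in common. Zhang, Broersma and Chen found the exact point from which stars are $F_m$-good, and conjectured that all trees are good from the same point. Brennan confirmed this for $m\ge9$. See \cite{HZC} for an extension to other sparse graphs.

\begin{theorem}[Zhang, Broersma, Chen \cite{ZBC}; Brennan \cite{Br}]
If $m\ge9$ and $n\ge m^2-m+1$, then $R(T_n,F_m)=R(S_n,F_m)=2n-1$.
\end{theorem}

As Brennan records, the conjecture about fans was motivated by the following general belief.

\begin{conjecture}[Folklore, see \cite{Br}]
$R(T_n,H)\le R(S_n,H)$ for every graph $H$.
\end{conjecture}

Some restriction on $|H|$ is needed, as the classical case of a matching $mK_2$ shows. Let $n$ be even and $n/2<m<n$. If $G$ has $n+m-1\ge 2m$ vertices and no $S_n$, then $\overline G$ has minimum degree at least $m$ and so contains $mK_2$. On the other hand, the join of $K_{n/2-1}$ with $2m-1$ independent vertices contains no $n$-vertex path $P_n$, and its complement contains no $mK_2$. Hence
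\begin{equation}\label{example}
R(S_n,mK_2)\le n+m-1<2m+n/2-1\le R(P_n,mK_2).
\end{equation}
So Conjecture 1 fails for a $1$-degenerate graph on $n+2$ vertices. (A graph is $d$-degenerate if each of its nonempty subgraphs has a vertex of degree at most $d$.) Our first result is that for graphs of bounded degeneracy the conjecture holds as soon as $n$ exceeds $|H|$ by a constant factor.

\begin{theorem}
For every $r$ there is a constant $C$ with the following property. If $d\ge1$, $H$ is a $d$-degenerate graph with $\chi(H)\le r$, and $n\ge C^d|H|$, then every tree $T_n$ satisfies
$$R(T_n,H)\le R(S_n,H).$$
\end{theorem}

For example, one linear threshold serves for all planar graphs $H$. The proof does not require knowing either Ramsey number. When the star is good, Theorems 1 and 4 determine all the others.

\begin{corollary}
Under the assumptions of Theorem 4, if $S_n$ is $H$-good then every tree on $n$ vertices is $H$-good.
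\end{corollary}

Fans are $2$-degenerate and $|F_m|=2m+1$. So for large $m$, Corollary 1 deduces Theorem 3, with its exact threshold, from the case of stars.

Our second result applies to every graph $H$. This includes dense graphs that grow with $n$, for which Theorem 2 is false and the Ramsey numbers can be far above Burr's bound.

\begin{theorem}
There is an absolute constant $C$ such that for every tree $T_n$ and every graph $H$,
$$R(T_n,H)\le\left(1+C\left(\frac{|H|}{R(S_n,H)}\right)^{1/10}\right)R(S_n,H).$$
\end{theorem}

Thus Conjecture 1 holds asymptotically, uniformly in $H$, whenever $|H|=o(R(S_n,H))$. By Theorem 1 this is the case if $|H|=o(n)$ and $H$ has an edge. The condition cannot be dropped, since for $m=n-1$ the two Ramsey numbers in \eqref{example} differ by a factor of at least $5/4-o(1)$.

The Erd\H os--S\'os theorem (Lemma 4 below) says that a graph without $T_n$ has \emph{average} degree at most $n-2$. A lower bound on $R(S_n,H)$ requires a graph of \emph{maximum} degree at most $n-2$, and \eqref{example} shows that the difference matters. We bridge it with an operation that replaces the vertices of a graph by small sets of vertices. Section 2 describes this operation and collects the other lemmas. Theorems 4 and 5 are proved in Sections 3 and 4, which can be read independently.

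\section{Preliminaries and Lemmas}

All graphs are finite and simple. For a vertex $v$ and a vertex set $X$ of a graph $G$, we write $N_X(v)$ for the set of neighbors of $v$ in $X$, and $d_X(v)=|N_X(v)|$. The subgraph induced by $X$ is $G[X]$. A graph is $F$-free if it has no subgraph isomorphic to $F$. A path in a tree is \emph{bare} if its inner vertices have degree two in the tree. The notation $a\ll b$ means that $a$ is chosen sufficiently small in terms of $b$.

Let $\A=(A_x)_{x\in I}$ be an indexed family of nonempty subsets of $V(G)$. We define a graph $G_\A$ on $I$ by joining distinct $x$ and $y$ whenever some vertex of $A_x$ is adjacent in $G$ to some vertex of $A_y$. We call $\A$ \emph{$h$-representable} if every subfamily with at most $h$ members has a system of distinct representatives.

\begin{lemma}
If $\overline G$ is $H$-free and $\A$ is $|H|$-representable, then $\overline{G_\A}$ is $H$-free.
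\end{lemma}

\begin{proof}
Given a copy of $H$ in $\overline{G_\A}$, choose distinct representatives for the sets $A_x$ indexed by its vertices. If $x$ and $y$ are nonadjacent in $G_\A$, then their representatives are nonadjacent in $G$. This gives a copy of $H$ in $\overline G$.
\end{proof}

A representable family can have many more members than its ground set has elements. The next lemma is the standard random construction of a concentrator, which goes back to Pinsker \cite{Pi}.

\begin{lemma}
Let $K$ and $m$ be positive integers. Every $m$-element set has a family of $Km$ nonempty subsets of size at most three, with each element in at most $3K$ of them, that is $h$-representable for all $h\le m/(15K)$.
\end{lemma}

\begin{proof}
Let $f_1,f_2,f_3$ be independent uniformly random $K$-to-one maps from an index set of size $Km$ onto the given set, and let $A_x=\{f_1(x),f_2(x),f_3(x)\}$. If this family is not as required, then by Hall's theorem some $z$ of its members lie inside a set of size $z$, where $1\le z\le m/(15K)$. The probability of this is at most
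$$\sum_z\binom{Km}{z}\binom mz\left(\frac zm\right)^{3z}\le\sum_z\left(\frac{e^2Kz}{m}\right)^z<1.\qedhere$$
\end{proof}

The third lemma is a form of Lee's theorem on embedding degenerate graphs \cite{Lee}. Its proof follows his scheme of dependent random choice and random greedy embedding, except that we again use triples and Hall's theorem to make the embedding injective. Related embedding results were recently obtained by Chen and Lin \cite{CL} and by Dragani\'c and Sudakov \cite{DS}.

\begin{lemma}
For all $r\ge2$ and $0<\rho<1$ there is a constant $C_1$ with the following property. If $d\ge1$ and $J$ is a graph on $N$ vertices with at least $\rho N^r$ copies of $K_r$, then $J$ contains every $d$-degenerate graph $H$ with $\chi(H)\le r$ and $|H|\le N/C_1^d$.
\end{lemma}

\begin{proof}
Let $\Omega=V(J)^3$, with the uniform probability measure. Call two triples \emph{joined} if each entry of one is adjacent to each entry of the other. A \emph{frame} is a sequence $X=(X_1,\dots,X_r)$ of lists of $2d$ triples in which any two triples from different lists are joined. Let $\tau$ be the probability that a uniformly random sequence of such lists is a frame.

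We first bound $\tau$. By a theorem of Nikiforov \cite{Ni}, there is an integer $C_2=C_2(r,\rho)\ge r$ such that every graph on $M=C_2^d$ vertices with at least $\rho\binom Mr$ copies of $K_r$ contains a complete $r$-partite graph with parts of size $6d$. Sample $M$ vertices of $J$ independently, and make two indices adjacent if the sampled vertices are adjacent. Any $r$ indices form a clique with probability at least $r!\rho\ge2\rho$. So Nikiforov's theorem applies with probability at least $\rho$, and a union bound gives $\rho\le M^{6dr}\tau$. Define $\Lambda\ge1$ by $\Lambda^d=r(d+1)/\tau$. Then $\Lambda\le(2r/\rho)M^{6r}$, so we can choose $C_1=C_1(r,\rho)$ with $8\sqrt\Lambda\le C_1^d$.

Given a frame $X$, let $A_i$ be the set of triples joined to every triple of every $X_l$ with $l\ne i$, and let $B_i=\bigcup_{l\ne i}A_l$. For $0\le s\le d$ and $y\in B_i^s$, let $c_i(y)$ be the measure of the set of triples in $A_i$ that are joined to all entries of $y$. This set contains the triples of $X_i$, so $c_i(y)>0$. Put
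$$\Phi(X)=\sum_{i=1}^r\sum_{s=0}^d\int_{B_i^s}c_i(y)^{-2d}\,dy,$$
and put $\Phi(X)=0$ if $X$ is not a frame. Fix $y\in\Omega^s$ and the lists $X_l$ with $l\ne i$. These determine the set whose measure is $c_i(y)$. The event that $X$ is a frame and $y\in B_i^s$ forces all $2d$ triples of $X_i$ into that set, so it has probability at most $c_i(y)^{2d}$. Therefore $\E\Phi\le r(d+1)$, and we can fix a frame with $\Phi(X)\le\Lambda^d$.

Let $h=|H|$. Color $H$ properly with colors $1,\dots,r$, and order its vertices so that each has at most $d$ earlier neighbors. We define a random map $\varphi:V(H)\to\Omega$ in this order. For a vertex $v$ of color $i$, choose $\varphi(v)$ uniformly among the triples of $A_i$ that are joined to the images of its earlier neighbors. Let $c_v>0$ be the measure of this set. Since $c_v$ is determined before $\varphi(v)$ is chosen, successive conditioning shows that for all $Z\subseteq V(H)$ and all $g:\Omega^Z\to[0,\infty)$,
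\begin{equation}\label{spread}
\E\Big[g(\varphi|_Z)\prod_{u\in Z}c_u\Big]\le\int_{\Omega^Z}g.
\end{equation}

We show by induction along the order that $\E c_v^{-d}\le\Lambda^d$. Let $P$ be the product of $c_u$ over the earlier neighbors $u$ of $v$. H\"older's inequality and the induction hypothesis give $\E P^{-1}\le\Lambda^d$, while \eqref{spread} gives $\E[Pc_v^{-2d}]\le\Phi(X)\le\Lambda^d$. The Cauchy--Schwarz inequality completes the step.

In particular $\E c_v^{-1}\le\Lambda$, so the event $\sum_vc_v^{-1}\le2\Lambda h$ has probability at least $1/2$. On this event, the AM--GM inequality gives $\prod_{u\in Z}c_u^{-1}\le(2\Lambda h/z)^z$ for every set $Z$ of $z$ vertices. By \eqref{spread}, the probability that this event occurs and that, for some $z$, the images of some $z$ vertices have all their entries in a set of size $z$ is at most
$$\sum_{z=1}^h\binom hz\binom Nz\left(\frac{2\Lambda h}z\right)^z\left(\frac zN\right)^{3z}\le\sum_{z\ge1}\left(\frac{2e^2\Lambda h^2}{N^2}\right)^z<\frac12,$$
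because $N\ge8\sqrt\Lambda\,h$. So for some outcome the triples $\varphi(v)$ have distinct representatives, and these form a copy of $H$.
\end{proof}

The remaining lemmas are known and are quoted without proof. Lemma 4 is the former Erd\H os--S\'os conjecture, proved in 2026. See \cite{Wo,Cu} for the proof and its origin, and \cite{RS} for a different proof for large dense graphs. Lemma 5 combines the graph removal lemma \cite{EFR} with the Erd\H os--Simonovits stability theorem \cite{Si}.

\begin{lemma}[Erd\H os--S\'os theorem]
A $T_n$-free graph on $N$ vertices has at most $(n-2)N/2$ edges.
\end{lemma}

\begin{lemma}[Removal and stability]
For all $k\ge1$ and $\varepsilon>0$ there is $\rho>0$ with the following property. If a graph on $N\ge1/\rho$ vertices has at least $(1-1/k)N^2/2$ edges and fewer than $\rho N^{k+1}$ copies of $K_{k+1}$, then its vertices can be split into $k$ parts with at most $\varepsilon N^2$ edges inside the parts.
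\end{lemma}

\begin{lemma}[Krivelevich \cite{Kr}]
A tree with $n$ vertices and at most $\ell$ leaves contains at least $n/7-2\ell+2$ vertex-disjoint bare paths with seven vertices each.
\end{lemma}

\begin{lemma}[Folklore]
\textup{(a)} A tree $T$ embeds in any graph of minimum degree at least $|T|-1$, with the image of one vertex prescribed. In particular, $T_n$-free graphs are $(n-2)$-degenerate.

\textup{(b)} A bipartite graph with both sides of size $m$ has a perfect matching if the degrees of any two vertices on opposite sides sum to at least $m$.
\end{lemma}

\section{Proof of Theorem 4}

If $H$ has no edges, then both Ramsey numbers equal $|H|$. So it suffices to find $C$ for each fixed value $\chi(H)=k+1\ge2$. Put $\theta=1/(10k)$ and $t=51$, and choose constants depending only on $k$ with
$$1/C\ll\varepsilon\ll\gamma\ll\beta\ll\mu\ll\xi\ll\theta.$$
Since $n\ge C$, the integer $n$ is large compared with all the other constants. Let $N=R(S_n,H)$, and suppose that $G$ is a $T_n$-free graph on $N$ vertices whose complement is $H$-free.

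The plan is as follows. We show that $G$ consists of $k$ nearly complete clusters with about $n$ vertices each, and a few other vertices. A cluster is called open if many small subsets of it have enough outside neighbors to bring its size up to $n$, and closed otherwise. We replace each closed cluster by a family from Lemma 2. The new graph still has no $H$ in its complement, so it has a vertex of degree at least $n-1$. We show that this vertex lies in an open cluster, and then we embed $T_n$ around that cluster in the original graph.

\begin{claim}
There is a partition $V(G)=V_1\cup\dots\cup V_k\cup X$ with $|X|\le\gamma n$ and $\big||V_i|-n\big|\le\gamma n$ for all $i$, such that each vertex of $V_i$ is adjacent to all but at most $\gamma n$ vertices of $V_i$ and to at most $\gamma n$ vertices outside $V_i$.
\end{claim}

\begin{proof}
Theorem 1 gives $N>k(n-1)$. By Lemma 4, $\overline G$ has at least $N(N-n+1)/2\ge(1-1/k)N^2/2$ edges. Take $\rho$ from Lemma 5. Since $N\ge C^d|H|$, Lemma 3 shows that $\overline G$ has fewer than $\rho N^{k+1}$ copies of $K_{k+1}$. So there is a partition $U_1,\dots,U_k$ with at most $\varepsilon N^2$ non-edges of $G$ inside the parts. If $G$ has $f$ edges between different parts, then $\sum_i\binom{|U_i|}2-\varepsilon N^2+f\le(n-2)N/2$. This rearranges to
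$$\sum_i\left(|U_i|-\frac Nk\right)^2+2f+N\left(\frac Nk-n+1\right)\le2\varepsilon N^2.$$
All three terms are nonnegative. Hence $|U_i|=(1+O_k(\sqrt\varepsilon))n$ and $f=O_k(\varepsilon)n^2$. Let $V_i$ consist of the vertices of $U_i$ that are adjacent to all but at most $\gamma n/2$ vertices of $U_i$ and to at most $\gamma n/2$ vertices outside $U_i$. The set $X$ of remaining vertices has size $O_k(\varepsilon/\gamma)n\le\gamma n/2$, and the claim follows.
\end{proof}

For a vertex $p$ of $T_n$, let $\ell(p)$ be the number of leaves adjacent to $p$.

\begin{claim}
Every vertex $p$ of $T_n$ satisfies $\ell(p)<\beta n$.
\end{claim}

\begin{proof}
Suppose that $\ell(p)\ge\beta n$. As $N=R(S_n,H)$, some vertex $w$ of $G$ has degree at least $n-1$. The graph induced by $V_1\cup\dots\cup V_k\cup\{w\}$ has minimum degree at least $(1-2\gamma)n$. By Lemma 7(a), it contains $T_n$ minus the leaves at $p$, with $p$ mapped to $w$. Since $w$ has at least $n-1$ neighbors in $G$, these leaves can be added, a contradiction.
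\end{proof}

Assign each vertex of $X$ that has at least $\theta n$ neighbors in some $V_i$ to one such $i$, and let $X_0$ be the set of unassigned vertices of $X$. The \emph{cluster} $W_i$ consists of $V_i$ and the vertices assigned to $i$. Every vertex of $W_i$ has at least $\theta n$ neighbors in $V_i$. Put
$$O_i=\bigcup_{l\ne i}V_l\qquad\text{and}\qquad j_i=n-|W_i|.$$
Then $-2\gamma n\le j_i\le\gamma n$, and each vertex of $O_i$ has at most $\gamma n$ neighbors in $V_i$. For $S\subseteq W_i$, let $\partial S$ be the set of vertices outside $W_i$ that have a neighbor in $S$. We call $W_i$ \emph{open} if $V_i$ contains $\lceil\xi n\rceil$ disjoint $t$-element sets $S$ with $|\partial S|\ge j_i$, and \emph{closed} otherwise.

Suppose that $W_i$ is closed. Removing a maximal family of such disjoint sets from $V_i$ leaves a set $V_i'$ of at least $3n/4$ vertices such that
\begin{equation}\label{closed}
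|\partial S|\le j_i-1\quad\text{for all }S\subseteq V_i'\text{ with }|S|\le t.
\end{equation}
In particular $|W_i|<n$. Let $L_i$ consist of the $\lceil n/3\rceil$ vertices $v\in V_i'$ with the smallest values of $d_{O_i}(v)$, and let $e_i$ be the largest of these values. We have $|H|\le n/135$. So Lemma 2 with $K=3$ gives an $|H|$-representable family $(A_x)_{x\in W_i}$ of subsets of $L_i$ of size at most three, in which each element is used at most nine times.

For all vertices $x$ in open clusters or in $X_0$, let $A_x=\{x\}$. The whole family $\A=(A_x)_{x\in V(G)}$ is $|H|$-representable. Each vertex of $V_1\cup\dots\cup V_k$ lies in at most nine of its members, and each vertex of $X$ in at most one. By Lemma 1 and the choice of $N$, some vertex $w$ has degree at least $n-1$ in $G_\A$.

\begin{claim}
The vertex $w$ lies in an open cluster.
\end{claim}

\begin{proof}
A vertex of $X_0$ has degree at most $9(k\theta+\gamma)n<n-1$ in $G_\A$. Now let $x$ lie in a closed cluster $W_i$. Since $|O_i\cap\partial A_x|\le3e_i$, the degree of $x$ in $G_\A$ is at most
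\begin{equation}\label{degree}
|W_i|-1+|\partial A_x|+24e_i.
\end{equation}

Start with $Z=O_i\cap\partial A_x$ and perform the following step $48$ times. Throughout, $Z\subseteq O_i$ and $|Z|\le51e_i$, so there are at most $51e_i\gamma n$ edges between $Z$ and $V_i$. As $|V_i'\setminus L_i|\ge n/3$, some $v\in V_i'\setminus L_i$ has at most $153\gamma e_i\le e_i/2$ neighbors in $Z$. This vertex has at least $e_i$ neighbors in $O_i$. Add to $Z$ exactly $\lceil e_i/2\rceil$ of its neighbors in $O_i\setminus Z$.

Let $S$ consist of $A_x$ and the vertices $v$ chosen in these steps. Then $|S|\le t$ and $|\partial S|\ge|\partial A_x|+24e_i$. By \eqref{closed}, the quantity \eqref{degree} is at most $|W_i|+j_i-2=n-2$. Hence $x\ne w$.
\end{proof}

From now on all adjacencies are in $G$. Let $W_i$ be the open cluster containing $w$, and write $W,V,O,j$ for $W_i,V_i,O_i,j_i$. Let $\U$ be a family of $\lceil\xi n\rceil$ disjoint $t$-element sets witnessing that $W$ is open. Let $b$ be the number of vertices of $W\setminus\{w\}$ that are not adjacent to $w$. The degree of $w$ in $G_\A$ is at most $|W|-1-b+|\partial\{w\}|+8d_O(w)$, so
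\begin{equation}\label{key}
b\le|\partial\{w\}|-j+8d_O(w).
\end{equation}
We obtain a contradiction by embedding $T_n$ in $G$. The method depends on the number of leaves.

\begin{case}
$T_n$ has at most $n/200$ leaves.
\end{case}

A \emph{link} is a path in $G$ with five vertices and both ends in $V$. We first find disjoint links that cover at least $j$ vertices outside $W$, with each link covering at least one. Suppose that fewer than $j$ such vertices are covered so far. Then the links use fewer than $5\gamma n$ vertices, so more than $|X|+k$ members of $\U$ avoid them. From each of these members, choose an edge to an uncovered vertex outside $W$.

If two of these edges have the same outer end $z$, they form a path $uzu'$, which we extend to a link by two unused vertices of $V$. Otherwise, two of them, $uz$ and $u'z'$, have distinct outer ends in the same $V_l$. Then $z$ and $z'$ have an unused common neighbor $y\in V_l$, and $uzyz'u'$ is a link. So the process can be continued as long as needed.

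Next, cover each vertex of $W\setminus V$ by a further disjoint link, using two of its at least $\theta n$ neighbors in $V$ and two more vertices of $V$. We now have $q\le2\gamma n$ disjoint links. Together with $V$ they contain at least $|W|+j=n$ vertices, so at least $n-5q$ vertices of $V$ are unused.

By Lemma 6, $T_n$ has $m=\lceil n/8\rceil$ disjoint bare paths with seven vertices. Delete their inner vertices, and embed the remaining forest of order $n-5m\le3n/8$ greedily in the unused part of $V$. At least $5(m-q)\ge n/2$ vertices of $V$ are still unused. Any $5(m-q)$ of them span a Hamilton path by Dirac's theorem, and we cut one such path into $m-q$ more links.

Orient the $m$ links and the $m$ bare paths. Say that a link fits a bare path if its first and last vertices are adjacent, respectively, to the images of the first and last vertices of that path. By Claim 3.1, each link fits all but at most $2\gamma n$ bare paths, and each bare path is fitted by all but at most $2\gamma n$ links. Lemma 7(b) matches the links to the bare paths, which completes a copy of $T_n$.

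\begin{case}
$T_n$ has more than $n/200$ leaves.
\end{case}

We begin by selecting some vertices of the tree. Fewer than $4/\theta$ vertices of $T_n$ have degree above $\theta n/2$. By Claim 3.2, one of the two color classes of $T_n$ therefore contains distinct vertices $p_0,p_1,\dots$ of degree at most $\theta n/2$ with
$$\beta n>\ell(p_0)\ge\ell(p_1)\ge\dots\ge1\qquad\text{and}\qquad\sum_s\ell(p_s)\ge n/500.$$
Put $a=\ell(p_t)$. Among the vertices $p_s$ with $s>t$, choose disjoint sets $P$ and $P'$, each adjacent to between $\mu n$ and $2\mu n$ leaves in total. The leaves at $P$ will be used to cover vertices inside $W$, and those at $P'$ to cover vertices outside $W$.

We next prepare the host graph. There are at most $\gamma n\,d_O(w)$ edges between $N_O(w)$ and $V$. By averaging, some $U\in\U$ with $w\notin U$ satisfies $|N_O(w)\cap\partial U|\le d_O(w)/2$. Put
$$M=\partial(U\cup\{w\}),\qquad\sigma=|M|-j,\qquad j^+=\max\{j,0\}.$$
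Then $\sigma\ge|\partial\{w\}|-j$. Also $\sigma\ge d_O(w)/2$, because $|\partial U|\ge j$. Hence \eqref{key} gives
\begin{equation}\label{surplus}
b\le17\sigma.
\end{equation}
Let $Y$ be the union of the members of $\U$. Each vertex of $W$ is adjacent to at least a $2\theta/3$ fraction of $V\setminus Y$. By a random choice and the Chernoff bound, there is a set $Q\subseteq V\setminus Y$ of size $\lceil\xi n\rceil$ in which every vertex of $W$ has at least $\theta|Q|/2$ neighbors.

Let $T'$ be $T_n$ with all its leaves removed, rooted at $p_0$. Map $p_0$ to $w$, and map $p_1,\dots,p_t$ to the vertices of $U$. We embed the other vertices of $T'$ in $V$ in breadth-first order, and along the way we embed some leaves on a set $Z$ of vertices outside $W$. Initially $Z$ is empty, and always $|Z|\le j^+$. A vertex of $V$ is \emph{available} for $p\in V(T')$ if it is unused and adjacent to the images of all embedded neighbors of $p$. There are at most $t+1$ such neighbors. For $p\in P\cup P'$ the only one is the parent of $p$, which is not $p_0$. We use three rules.
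\begin{enumerate}
\item A vertex $p\notin P\cup P'$ goes to any available vertex of $V\setminus(Y\cup Q)$. The at most $\theta n/2$ children of $p_0$ come first, and they can be placed because $d_V(w)\ge\theta n$. Later vertices can be placed because $|V|-|Y\cup Q|-(t+1)\gamma n>199n/200>|T'|$.
\item A vertex $p\in P$ goes to a uniformly random available vertex of $Q$. At most $3\mu n$ vertices of $Q$ are unavailable. So for each $z\in W$, whatever the earlier choices were, the image of $p$ is adjacent to $z$ with probability at least $\theta/3$.
\item For $p\in P'$, let $x=j^+-|Z|$. At most $3\mu n$ vertices of $Y$ are unavailable, so some $S\in\U$ consists of available vertices. Since $|\partial S\setminus Z|\ge x$, some vertex of $S$ has at least $\lceil x/t\rceil$ neighbors outside $W\cup Z$. Map $p$ to that vertex, map $\min\{\ell(p),\lceil x/t\rceil\}$ of the leaves at $p$ to such neighbors, and add their images to $Z$.
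\end{enumerate}

At the end of this process,
\begin{equation}\label{outside}
|Z|\ge j^+-a/2.
\end{equation}
Otherwise $x>a/2\ge\ell(p)/2$ in every use of rule (3), so each use adds at least $\ell(p)/(2t)$ vertices to $Z$. This would give $|Z|\ge\mu n/(2t)>j^+$, which is impossible.

Call $z\in W$ \emph{weak} if the sum of $\ell(p)$ over all $p\in P$ whose image is adjacent to $z$ is less than $\theta\mu n/6$. By rule (2), this sum stochastically dominates a sum of independent variables with values in $[0,a]$ and total mean at least $\theta\mu n/3$. So by the Chernoff bound, $z$ is weak with probability at most
$$\exp\left(-\frac{\theta\mu n}{24a}\right)\le\frac a{100n},$$
where we used $n/a\ge1/\beta$. Let $F$ be the set of weak vertices, and let $F'$ consist of those that are neither equal nor adjacent to $w$. Then $\E|F|\le a/50$ and $\E|F'|\le b/100$. By Markov's inequality and \eqref{surplus}, we can fix an outcome in which
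\begin{equation}\label{weak}
|F|\le a/2\qquad\text{and}\qquad|F'|\le b/17\le\sigma.
\end{equation}

We now choose the vertex set of the copy of $T_n$. Let $I$ be the set of vertices used so far, so that $Z\cup\{w\}\subseteq I\subseteq W\cup Z$. Put
$$D_0=I\cup(W\setminus F)\qquad\text{and}\qquad D_1=D_0\cup N_F(w)\cup M.$$
By \eqref{outside} and \eqref{weak},
$$n-a\le|D_0|\le n+2\gamma n\qquad\text{and}\qquad|D_1|\ge|W|-|F'|+|M|\ge n.$$
So we obtain a set $D\supseteq I$ of size exactly $n$, either by discarding at most $2\gamma n$ unused vertices of $D_0$ or by adding at most $a$ vertices of $D_1\setminus D_0$.

Each added vertex is adjacent to the image of one of $p_0,\dots,p_t$, and each of these has at least $a$ leaves still to be placed. Use such leaves to cover all added vertices. Then place the remaining leaves at $p_0$ on unused vertices of $N_Q(w)\cap D$. This is possible because $w$ has at least $\theta\xi n/2$ neighbors in $Q$, of which at most $3\mu n$ are used, weak or discarded.

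There remain equally many unplaced leaves and unused vertices of $D$, and the latter all lie in $W\setminus F$. The parent of each such leaf has its image in $V$, so the leaf can be placed on all but at most $2\gamma n$ of these vertices. None of these vertices is weak, and no leaf at $P$ has been placed, so each of them can receive at least $\theta\mu n/6>2\gamma n$ of the leaves. Lemma 7(b) now completes a copy of $T_n$.

In both cases $G$ contains $T_n$. This contradiction proves Theorem 4.

\section{Proof of Theorem 5}

For a general graph $H$ there is no structure like that of Claim 3.1. Instead we use Lemmas 1 and 2 to show that a counterexample has no large sparse set. If it is noticeably larger than $R(S_n,H)$, it also has many vertices of degree noticeably above $n$. We show that these two properties force every tree on $n$ vertices.

Write $R=R(S_n,H)$ and $h=|H|$. We first note the crude bound
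\begin{equation}\label{crude}
R(T_n,H)\le8R.
\end{equation}
Indeed, a $T_n$-free graph on $8R$ vertices is $(n-2)$-degenerate, so at least $4R$ of its vertices have degree at most $4(n-2)$. Split these into four parts with as few edges inside the parts as possible. Each part then induces a graph of maximum degree at most $n-2$, and the largest has $H$ in its complement.

Let $C_0$ be a sufficiently large absolute constant and put $\eta=(C_0h/R)^{1/10}$. If $\eta>1/10$, then \eqref{crude} gives $R(T_n,H)\le(1+70\eta)R$. So assume that $\eta\le1/10$. We will prove that $R(T_n,H)\le(1+10\eta)R$. Chv\'atal's theorem gives $R\le R(S_n,K_h)\le nh$, so $n\ge R/h=C_0\eta^{-10}$. Put
$$D=4/\eta,\qquad K=\lceil100D/\eta^4\rceil,\qquad g=\frac n{144K},\qquad q=144K+1.$$
Since $K=O(\eta^{-5})$ and $C_0$ is large, we have
\begin{equation}\label{parameters}
R\ge60K^2h,\qquad q\le g,\qquad q\le\eta^3n/100.
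\end{equation}

Suppose that some $T_n$-free graph on $\lfloor(1+10\eta)R\rfloor$ vertices has an $H$-free complement. It is $(n-2)$-degenerate, so at most $\eta R$ of its vertices have degree above $Dn$. Delete them and call the resulting graph $G$. Then $G$ has between $(1+7\eta)R$ and $2R$ vertices, and its maximum degree is at most $Dn$.

\begin{claim}
Every set of at least $R/K$ vertices of $G$ has a nonempty subset that induces a graph of minimum degree at least $g$.
\end{claim}

\begin{proof}
If $S$ is a counterexample, then $G[S]$ has fewer than $g|S|$ edges. More than half of its vertices then have degree below $4g$ in $G[S]$. Take $m=\lceil R/(2K)\rceil$ of them, and apply Lemma 2 to this set with $2K$ in place of $K$. By \eqref{parameters}, the resulting family $\A$ is $h$-representable. The graph $G_\A$ has at least $R$ vertices, and its maximum degree is less than $3\cdot4g\cdot6K=n/2\le n-1$. By Lemma 1 its complement is $H$-free, which contradicts the definition of $R$.
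\end{proof}

\begin{claim}
There is a set $B_0$ of at least $\eta^2R/8$ vertices, each of which has at least $(1+3\eta)n$ neighbors outside $B_0$.
\end{claim}

\begin{proof}
Let $B'$ be the set of vertices of degree at least $(1+4\eta)n$, and suppose first that $|B'|\le\eta R/2$. Keep each vertex outside $B'$ independently with probability $1/(1+5\eta)$. The expected number of kept neighbors of such a vertex is at most $(1-2\eta/3)n$. So by the Chernoff bound, it has more than $n-2$ kept neighbors with probability at most $\eta/2$. The expected number of kept vertices with at most $n-2$ kept neighbors is therefore at least
$$\frac{(1-\eta/2)(1+13\eta/2)}{1+5\eta}R\ge R.$$
This gives an $S_n$-free induced subgraph of $G$ on $R$ vertices, which is impossible. Hence $|B'|>\eta R/2$.

Now select each vertex of $B'$ independently with probability $\eta/2$. For a vertex of $B'$, the expected number of unselected neighbors is at least $(1-\eta/2)(1+4\eta)n\ge(1+3.3\eta)n$. By the Chernoff bound, it has at least $(1+3\eta)n$ unselected neighbors with probability at least $1/2$. For some outcome, the selected vertices with this property form the required set $B_0$.
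\end{proof}

The \emph{core} of a graph is what remains after repeatedly deleting vertices of degree less than $g$. It is either empty or has minimum degree at least $g$.

\begin{claim}
There are disjoint sets $A,B\subseteq V(G)$ with $B\ne\emptyset$ such that
\begin{enumerate}
\item every vertex of $B$ has at least $(1+\eta)n$ neighbors in $A$;
\item every vertex of $A\cup B$ has at least $q$ neighbors in $B$;
\item for each $U\subseteq A$ with $|U|\le n$, fewer than $\eta n$ vertices of $A\setminus U$ lie outside the core of $G[A\setminus U]$.
\end{enumerate}
\end{claim}

\begin{proof}
Start with $B=B_0$ and $A=V(G)\setminus B_0$. Whenever a vertex violates (1) or (2), delete it. Whenever a set $U$ violates (3), delete both $U$ and the set $S$ of vertices of $A\setminus U$ outside the core of $G[A\setminus U]$. This process ends with sets satisfying (1)--(3), and we must show that $B$ is not exhausted.

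Each vertex deleted from $B$ because of (2) has fewer than $q\le g$ neighbors among the vertices deleted from $B$ later. By Claim 4.1, there are fewer than $R/K$ such vertices.

Next consider the union of all the sets $S$. Order it by the time of deletion, and within each $S$ by the order in which the vertices are removed when forming the core. Each vertex has fewer than $g$ later neighbors, so this union also has fewer than $R/K$ vertices. As $|U|\le|S|/\eta$ in each step, at most $2R/(\eta K)$ vertices are deleted because of (3).

Finally, count the pairs of adjacent vertices $u,v$ such that $u$ is deleted from $A$ while $v$ is still in $B$. A vertex $u$ deleted because of (2) is in fewer than $q$ such pairs, and one deleted because of (3) is in at most $Dn$. By Claim 4.2, a vertex $v$ deleted because of (1) is in more than $2\eta n$ such pairs. So the total number of vertices deleted from $B$ is at most
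$$\frac RK+\frac1{2\eta n}\left(2qR+\frac{2DnR}{\eta K}\right)=\left(\frac1K+\frac q{\eta n}+\frac D{\eta^2K}\right)R\le\frac{3\eta^2R}{100}<|B_0|.\qedhere$$
\end{proof}

To finish, we use the standard way of cutting a tree into small pieces. Root $T_n$ anywhere. As long as more than $g$ vertices remain, take a deepest vertex whose remaining subtree has more than $g$ vertices, mark it, and remove that subtree. Then mark the root. At most $q$ vertices are marked, and deleting the marked vertices from $T_n$ leaves components with at most $g$ vertices each.

Embed $T_n$ from the root downwards, placing the marked vertices in $B$ and the components in $A$. The root goes to any vertex of $B$. By Claim 4.3(2), every other marked vertex can be placed on an unused vertex of $B$ adjacent to the image of its parent.

Now consider a component whose parent has been mapped to $v\in B$, and let $U$ be the set of vertices of $A$ used so far. By Claim 4.3(1), $v$ has at least $\eta n$ neighbors in $A\setminus U$. By Claim 4.3(3), one of them lies in the core of $G[A\setminus U]$. Lemma 7(a) embeds the component in this core with its top vertex at that neighbor. So $G$ contains $T_n$, and this contradiction proves Theorem 5.

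\section{Conclusions and Future Work}

In the proof of Theorem 4, the degeneracy of $H$ is used only in Claim 3.1. After that, all we need is that $n$ is large in terms of $\chi(H)$ and that $n\ge135|H|$. We have not proved the exact inequality at a linear threshold for dense graphs $H$, where only the asymptotic bound of Theorem 5 is available. The main remaining question is whether there is an absolute constant $C$ such that $R(T_n,H)\le R(S_n,H)$ for all $H$ and all $n\ge C|H|$.

We made no attempt to optimize the exponent $1/10$ in Theorem 5. It may be that $R(T_n,H)\le R(S_n,H)+O(|H|)$ for all trees and all graphs, and \eqref{example} shows that an error of this order can occur. It would also be interesting to find the supremum of $R(T_n,H)/R(S_n,H)$, which lies between $5/4$ and $8$ by \eqref{example} and \eqref{crude}.

\begin{thebibliography}{99}

\bibitem{Odd} \emph{All Ramsey numbers for trees versus odd cycles}, preprint, arXiv:2612.19879.

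\bibitem{BPS} I. Balla, A. Pokrovskiy and B. Sudakov, \emph{Ramsey goodness of bounded degree trees}, Combin. Probab. Comput. 27 (2018).

\bibitem{Br} M. Brennan, \emph{Ramsey numbers of trees and unicyclic graphs versus fans}, Discrete Math. 340 (2017); arXiv:1511.07306.

\bibitem{Bu} S. A. Burr, \emph{Ramsey numbers involving graphs with long suspended paths}, J. London Math. Soc. (2) 24 (1981).

\bibitem{BEFRS82} S. A. Burr, P. Erd\H os, R. J. Faudree, C. C. Rousseau and R. H. Schelp, \emph{Ramsey numbers for the pair sparse graph--path or cycle}, Trans. Amer. Math. Soc. 269 (1982).

\bibitem{BEFRS89} S. A. Burr, P. Erd\H os, R. J. Faudree, C. C. Rousseau and R. H. Schelp, \emph{Some complete bipartite graph--tree Ramsey numbers}, Ann. Discrete Math. 41 (1989).

\bibitem{BF} S. A. Burr and R. J. Faudree, \emph{On graphs $G$ for which all large trees are $G$-good}, Graphs Combin. 9 (1993).

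\bibitem{CL} W. Chen and Q. Lin, \emph{Ramsey numbers of degenerate graphs: a single-exponential bound}, arXiv:2612.04043.

\bibitem{Ch} V. Chv\'atal, \emph{Tree-complete graph Ramsey numbers}, J. Graph Theory 1 (1977).

\bibitem{Cu} J. Cummings, \emph{The Erd\H os--S\'os conjecture: a visual exposition of the proof discovered by GPT-6 Astra}, arXiv:2609.32011.

\bibitem{DS} N. Dragani\'c and B. Sudakov, \emph{Ramsey numbers of sparse graphs: the power of many cliques}, arXiv:2612.02430.

\bibitem{EFRS} P. Erd\H os, R. J. Faudree, C. C. Rousseau and R. H. Schelp, \emph{Multipartite graph--sparse graph Ramsey numbers}, Combinatorica 5 (1985).

\bibitem{EFR} P. Erd\H os, P. Frankl and V. R\"odl, \emph{The asymptotic number of graphs not containing a fixed subgraph and a problem for hypergraphs having no exponent}, Graphs Combin. 2 (1986).

\bibitem{HZC} T. Huang, Y. Zhang and Y. Chen, \emph{Fan-goodness of sparse graphs}, arXiv:2507.09832.

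\bibitem{Kr} M. Krivelevich, \emph{Embedding spanning trees in random graphs}, SIAM J. Discrete Math. 24 (2010).

\bibitem{Lee} C. Lee, \emph{Ramsey numbers of degenerate graphs}, Ann. of Math. (2) 185 (2017).

\bibitem{Li} E. Li, \emph{A resolution of Erd\H os Problem 550 on tree versus complete multipartite Ramsey numbers}, arXiv:2606.23659.

\bibitem{LY} Q. Lin and C. You, \emph{The Ramsey threshold for trees versus odd cycles}, arXiv:2609.00944.

\bibitem{MPY} R. Montgomery, M. Pavez-Sign\'e and J. Yan, \emph{Ramsey numbers of bounded degree trees versus general graphs}, arXiv:2310.20461.

\bibitem{Ni} V. Nikiforov, \emph{Graphs with many $r$-cliques have large complete $r$-partite subgraphs}, Bull. London Math. Soc. 40 (2008).

\bibitem{Pi} M. S. Pinsker, \emph{On the complexity of a concentrator}, Proc. 7th International Teletraffic Congress (1973).

\bibitem{RS} B. Reed and M. Stein, \emph{The Erd\H os--S\'os conjecture in dense graphs}, arXiv:2609.05417.

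\bibitem{Si} M. Simonovits, \emph{A method for solving extremal problems in graph theory, stability problems}, Theory of Graphs (Tihany, 1966), Academic Press, 1968.

\bibitem{Wo} D. R. Wood, \emph{The Erd\H os--S\'os theorem}, arXiv:2609.17877.

\bibitem{ZBC} Y. Zhang, H. Broersma and Y. Chen, \emph{Ramsey numbers of trees versus fans}, Discrete Math. 338 (2015).

\end{thebibliography}

\end{document}
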